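\documentclass[11pt, reqno]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\A}{\mathcal A}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\pip}{\varphi}
\newcommand*{\bu}{\mathbf u}
\newcommand*{\bv}{\mathbf v}
\newcommand*{\bz}{\mathbf z}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Algebraic approximation of Dirichlet spaces via graphs]
{Approximation of Gaussian and sub-Gaussian Dirichlet spaces by discrete graphs, with an algebraic rate}
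\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a strongly local Dirichlet form on a complete doubling geodesic space, satisfying the Poincar\'e and cutoff Sobolev inequalities. Examples are all Cheeger energies on doubling spaces with a $2$-Poincar\'e inequality, and Brownian motion on Sierpi\'nski gaskets and carpets. We prove that every $r$-net of the space carries uniformly elliptic nearest-neighbor conductances whose resolvent and heat semigroup match those of the given form in operator norm, with error $C(r/\rho)^\alpha$ at every scale $\rho\ge r$. The graph energy minimizers converge to the solution of the Dirichlet problem in every bounded domain. No subsequence is needed, and the rate is algebraic under an exterior density condition. No regularity of the form is assumed.
\end{abstract}

\maketitle

\noindent{\small \emph{Key words and phrases}: Harmonic functions, graph approximation, Dirichlet form, sub-Gaussian estimates, rate of convergence, laminates.}

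\medskip
\noindent{\small Mathematics Subject Classification (2020): Primary: 31E05. Secondary: 31C25, 35B27, 28A80, 60J46.}

\section{Introduction}

Cheeger~\cite{Chee} showed that a complete doubling metric measure space with a Poincar\'e inequality has a linear differential structure. Each compatible measurable inner product on this structure gives a Dirichlet form on $N^{1,2}(X)$, and hence a linear theory of harmonic functions. One would like to recover these functions from finite linear systems on graphs. The same question arises for diffusions on fractals, where the time scale $r^2$ is replaced by $r^\beta$ with $\beta>2$.

Let $X_r$ be a maximal $r$-separated subset of $X$. Write $x\sim y$ if $0<d(x,y)\le 3r$, put $\mu_r(x)=\mu(B(x,r/4))$, and for a weight $w:X_r\to(0,\infty)$ set
\begin{equation}\label{eq:Er}
E_r^w(U)=\sum_{x\in X_r}\sum_{y\sim x}\frac{|U(x)-U(y)|^2}{r^\beta}\,w(x)\,\mu_r(x).
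\end{equation}
Building on~\cite{GL}, Butaev, Luo and Shanmugalingam~\cite{BLS1,BLS2} studied the case $\beta=2$, $w=1$. They proved in~\cite{BLS2} that, for a fixed domain and boundary datum, a subsequence of the graph minimizers converges to a minimizer of a $\Gamma$-limit energy. The limit energy is not identified and there is no error estimate. With $w=1$ the limit does depend on the nets. For example, nets in $\R$ with spacing $r$ on one half-line and $8r/5$ on the other produce the conductivities $14$ and $8/5$. Subsequential limits of Korevaar--Schoen energies are constructed in~\cite{AB}.

More is known in special geometries. Stroock and Zheng~\cite{SZ} approximate a prescribed symmetric diffusion in $\R^n$ by finite range lattice walks. M\aa lqvist and Peterseim~\cite{MP} obtain algebraic rates for all bounded measurable elliptic coefficients in $\R^n$, using interactions of range $r\log(1/r)$; see~\cite{GP} for the problem of making this model local. Post and Simmer~\cite{PS} prove norm resolvent estimates on post-critically finite fractals. For resistance forms, Oishi~\cite{Oi} bounds semigroup errors by a distance between the underlying resistance spaces.

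The goal of this paper is to show that a bounded weight in~\eqref{eq:Er} is enough to reproduce any prescribed form, on any net, with an algebraic rate. Our hypotheses, which we call \emph{controlled geometry} (Definition~\ref{def:cg}), are the ones that characterize two-sided Gaussian or sub-Gaussian heat kernel estimates.

We regard functions on $X_r$ as functions on $X$ that are constant on Voronoi cells. Let $\Pi_r$ be the orthogonal projection of $L^2(X)$ onto such functions, and let $\LL$ and $\LL_r$ be the nonnegative generators of $\E$ and $E^w_r$ on $L^2(X)$ and $\Pi_rL^2(X)$. As in~\cite{BLS2}, put $\Om_r=\{x\in X_r:B(x,20r)\subset\Om\}$, and let $f_r(x)$ be the mean of $f$ on $B(x,r/4)$. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $(X,d,\mu,\E,\F)$ be a Dirichlet space of controlled geometry. There are constants $C\ge1$ and $\alpha>0$, depending only on the data, such that for each $r>0$ and each choice of $X_r$ there is a weight $w:X_r\to[1/C,C]$ for which the following hold.
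\begin{enumerate}
\item[{\bf (a)}] For all $t$ with $r\le t^{1/\beta}\le\diam X$, in the operator norm of $L^2(X)$,
\[
\big\|(1+t\LL)^{-1}-(1+t\LL_r)^{-1}\Pi_r\big\|+\big\|e^{-t\LL}-e^{-t\LL_r}\Pi_r\big\|\le C\Big(\frac r{t^{1/\beta}}\Big)^{\alpha}.
\]
\item[{\bf (b)}] Let $\Om$ be a bounded open set with $\mu(X\setminus\Om)>0$, and let $f\in\F$. Let $u$ be the $\E$-harmonic function in $\Om$ with $u-f\in\F_0(\Om)$. Let $U_r$ minimize $E_r^w$ among the functions equal to $f_r$ outside $\Om_r$. Then $U_r\to u$ in $L^2(X)$ as $r\to0^+$.
\item[{\bf (c)}] Suppose also that $\mu(B(x,s)\setminus\Om)\ge c_\Om\,\mu(B(x,s))$ for some $c_\Om>0$, all $x\in\partial\Om$ and all $s\le\rho:=\diam\Om$. Then for $r\le\rho$,
\[
\|U_r-u\|_{L^2(X)}\le C'\,(r/\rho)^{\alpha'}\rho^{\beta/2}\,\E(f)^{1/2},
\]
where $C',\alpha'>0$ depend only on the data and $c_\Om$.
\end{enumerate}
\end{thm}

One weight serves all scales, domains and boundary data. By~(a), the random walks on the graphs converge to the given diffusion, in the sense of norm convergence of semigroups. The theorem applies to the upper gradient energy whenever that energy is quadratic. We do not treat nonquadratic energies. Since one step uses compactness, $\alpha$ is not explicit, and we give no closed formula for $w$.

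Theorem~\ref{thm:main} follows from a comparison theorem for a class $\A(L,r)$ of forms that are local and comparable to $\E$ above the scale $r$. It says that any two such forms differ at large scales only by a scalar weight. The terminology is given in Definitions~\ref{def:A} and~\ref{def:local}.

\begin{thm}\label{thm:weight}
Let $X$ be as above and $a,b\in\A(L,r)$. There are $C,\alpha>0$, depending only on the data and $L$, and a $C/r$-Lipschitz function $w:X\to[1/C,C]$ with the following property. For each $\ell$ with $r\le\ell\le\diam X$ there is an $\ell$-local map $R$ such that for all $u\in\F$,
\[
\E(R^{\pm1}u)\le C\,\E(u),\qquad \Big|a(Ru)-\int_Xw\,d\Gamma_b(u)\Big|\le C\,(r/\ell)^\alpha\,\E(u).
\]
\end{thm}

In $\R^n$, with $b$ the Dirichlet integral, this is a quantitative form of the theorem of Marino and Spagnolo~\cite{MS} that isotropic conductivities are $G$-dense.

The main point of the proof is that a perturbation of size $\eps$ of a form can be imitated by a weight, up to an error $\eps^{5/4}$, at a scale larger by a factor $\eps^{-A}$. We prove this by duality. A linear functional on the possible errors is a difference of energies of two families of harmonic functions. At a suitable scale the two families have almost orthogonal gradients, and a laminated weight lowers the energy of one family but not of the other. The use of laminates at second order comes from Euclidean homogenization~\cite{MS,Ta}, and the rapidly convergent iteration is of Kolmogorov--Moser type~\cite{Mo}. We use no coordinates and no higher integrability of gradients. This is what allows energy measures that are singular with respect to $\mu$.

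Section~\ref{Sec:2} contains the definitions and the graph approximations. In Section~\ref{Sec:3} we prove local estimates and construct the laminates. Section~\ref{Sec:4} gives the duality argument in one ball. Theorem~\ref{thm:weight} is proved in Section~\ref{Sec:5}, and Theorem~\ref{thm:main} in Section~\ref{Sec:6}.

\section{Background}\label{Sec:2}

Throughout, $(X,d)$ is a complete geodesic space with more than one point, and $\mu$ is a doubling measure that is positive and finite on balls. We write $kB(x,s)=B(x,ks)$ and $A^r=\{x:\dist(x,A)<r\}$. Forms are symmetric and bilinear, and $a(u)=a(u,u)$. The notation $|a|\le\eps b$ means that $|a(u)|\le\eps b(u)$ for all $u$. By polarization it implies $|a(u,v)|\le\eps b(u)^{1/2}b(v)^{1/2}$.

\subsection{Dirichlet spaces of controlled geometry}

Let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$ with energy measure $\Gamma$, so that $\E(u,v)=\Gamma(u,v)(X)$; see~\cite{FOT}. Functions in $\F$ are taken quasicontinuous, and constants have zero energy. For an open set $O$, the space $\F_0(O)$ is the closure in $\F$ of the functions compactly supported in $O$. We use the chain rule, and the fact that $\Gamma(u)$ does not charge any level set of $u$~\cite[Theorem~4.3.8]{CF}.

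\begin{defn}\label{def:cg}
Fix $\beta\ge2$, $\theta\in(0,1]$ and $C_0\ge1$. A \emph{bump} for a ball $B$ of radius $s$ is a function $\chi\in\F$ with $0\le\chi\le1$ and $\chi=0$ outside $2B$, such that $|\chi(y)-\chi(z)|\le C_0(d(y,z)/s)^\theta$ and
\begin{equation}\label{eq:CS}
\int_{B'}u^2\,d\Gamma(\chi)\le C_0(t/s)^{2\theta}\Big(\Gamma(u)(2B')+t^{-\beta}\int_{2B'}u^2\,d\mu\Big)
\end{equation}
for all $u\in\F$ and all balls $B'$ of radius $t\le s$. A \emph{cutoff} is a bump equal to $1$ on $B$. The space has \emph{controlled geometry} if every ball $B$, of radius $s$ say, has a cutoff and satisfies
\begin{equation}\label{eq:PI}
\int_B|u-u_B|^2\,d\mu\le C_0\,s^\beta\,\Gamma(u)(B),\qquad u\in\F.
\end{equation}
The \emph{data} are $\beta,\theta,C_0$ and the doubling constant.
\end{defn}

\begin{remark}
For unbounded $X$, these conditions are equivalent to the two-sided heat kernel estimates with walk dimension $\beta$~\cite[Theorem~2.16]{BBK}. We will not use this equivalence. In the setting of~\cite{BLS2}, where the metric is first replaced by a bi-Lipschitz geodesic one, every Cheeger form $\int|Du|^2d\mu$ with $|Du|\approx g_u$ has controlled geometry with $\beta=2$, $\theta=1$. Indeed, Lipschitz cutoffs satisfy~\eqref{eq:CS}, and~\eqref{eq:PI} holds by~\cite{HK}.
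\end{remark}

Constants $C,c$ depend only on the data and on the parameter $L$ introduced below. The bumps that we construct may have such a constant in place of $C_0$. Summing~\eqref{eq:CS} over a cover by small balls gives, for each $\tau>0$ and $u\in\F+\R$,
\begin{equation}\label{eq:CS2}
\int u^2\,d\Gamma(\chi)\le\tau\,\Gamma(u)(3B)+C_\tau s^{-\beta}\int_{3B}u^2\,d\mu .
\end{equation}
With $\chi$ a cutoff for $B$, set $u^B=\chi\,(u-u_{3B})$. Then $u-u^B$ is constant on $B$, and
\begin{equation}\label{eq:loc}
\E(u^B)+s^{-\beta}\|u^B\|_2^2\le C\,\Gamma(u)(3B).
\end{equation}
If $4s<\diam X$, then $3B\setminus B$ contains a ball of radius $s$, and~\eqref{eq:PI} on $3B$ gives
\begin{equation}\label{eq:Fr}
\|v\|_2^2\le Cs^\beta\E(v),\qquad v\in\F_0(B).
\end{equation}
The data do not change if $(d,\mu,\E)$ is replaced by $(d/s,\,k\mu,\,ks^\beta\E)$.

\subsection{Graph approximations}

The Voronoi cells $V_x$, $x\in X_r$, form a Borel partition of $X$ with $B(x,r/2)\subset V_x\subset B(x,r)$. We need a version of the projection of~\cite{BLS2}. Enumerate $X_r$, and let $\chi_x$ and $\chi'_x$ be cutoffs for $B(x,r)$ and $B(x,r/4)$. Then
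\[
p_x=\chi'_x+\Big(1-\sum_y\chi'_y\Big)\chi_x\prod_{y<x}(1-\chi_y)
\]
is a bump for $B(x,r)$, it equals $1$ on $B(x,r/4)$, and $\sum_xp_x=1$. Set $P_rU=\sum_xU(x)p_x$, so that $(P_rU)_r=U$. With $D_rU(x)=r^{-\beta}\mu_r(x)\sum_{y\sim x}|U(x)-U(y)|^2$ we have
\begin{equation}\label{eq:P}
\begin{aligned}
\Gamma(P_rU)(V_x)+r^{-\beta}\int_{V_x}|P_rU-U(x)|^2\,d\mu&\le C\,D_rU(x),\\
D_ru_r(x)+r^{-\beta}\int_{B(x,4r)}|u-u_r(x)|^2\,d\mu&\le C\,\Gamma(u)(B(x,4r)).
\end{aligned}
\end{equation}
The first line holds because $P_rU-U(x)=\sum_{y\sim x}(U(y)-U(x))p_y$ on $B(x,r)$ and $\E(p_y)\le Cr^{-\beta}\mu_r(y)$. The second follows from~\eqref{eq:PI}.

\subsection{Forms that are local above a fixed scale}

\begin{defn}\label{def:A}
An element $b$ of $\A(L,r)$ is a symmetric bilinear map $\Gamma_b$ from $\F\times\F$ to finite signed measures such that, for all $u\in\F$ and all Borel sets $A$,
\[
0\le\Gamma_b(u)(A)\le L\,\Gamma(u)(A^r),\qquad\Gamma(u)(A)\le L\,\Gamma_b(u)(A^r).
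\]
We write $b(u,v)=\Gamma_b(u,v)(X)$. For a bounded Borel function $h$, the form $hb$ is given by the measures $h\,\Gamma_b$. We call $u\in\F$ \emph{$b$-harmonic} in $O$ if $b(u,v)=0$ for all $v\in\F_0(O)$.
\end{defn}

The class $\A(L,r)$ is convex and contains $\E$ if $L\ge1$. Its members need not be Markovian. By~\eqref{eq:P}, the formula
\[
\Gamma_{\mathfrak n}(u)=\sum_{x\in X_r}D_ru_r(x)\,\delta_x+\Gamma(u-P_ru_r)
\]
defines a form $\mathfrak n\in\A(L,10r)$, with $L$ depending only on the data. It encodes the graph energy, since
\begin{equation}\label{eq:net}
(w\mathfrak n)(P_rU,v)=E_r^w(U,v_r).
\end{equation}

\begin{defn}\label{def:local}
A form $a$ has \emph{range} $\ell$ if $a(u,v)=0$ whenever $v$ vanishes outside a ball $B(x,t)$ and $u$ is constant on $B(x,t+\ell)$. An \emph{$\ell$-local map} is a linear automorphism $R$ of $\F$ such that $Ru=R^{-1}u=u$ near $x$ whenever $u$ is constant on $B(x,\ell)$.
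\end{defn}

If $b\in\A(L,r)$, then $hb$ has range $3r$. The composition of an $\ell$-local and an $\ell'$-local map is $(\ell+\ell')$-local. If $a$ has range $\ell$ and $R$ is $\ell'$-local, then $a\circ R:=a(R\,\cdot,R\,\cdot)$ has range $\ell+2\ell'$.

If $R$ is $\ell$-local, $30\ell\le\diam X$ and $\E\circ R\le C\E$, then
\begin{equation}\label{eq:RL2}
\|Ru-u\|_2^2\le C\ell^\beta\E(u).
\end{equation}
Indeed, on $B(x,\ell)$ we have $Ru-u=Rv-v$ with $v=u^{B(x,2\ell)}$, and $Rv-v\in\F_0(B(x,6\ell))$. Now apply~\eqref{eq:Fr} and~\eqref{eq:loc}, and sum over $x\in X_\ell$.

\section{Local estimates and laminates}\label{Sec:3}

In this section $b\in\A(L,r)$, and $B=B(y,s)$ is a ball with $s\ge10r$.

\subsection{Estimates for harmonic functions}

\begin{lem}\label{lem:Leib}
If $\chi$ is a bump for $B$, $u\in\F$ and $z\in\F+\R$, then
\[
\Big|b(u,\chi z)-\int\chi\,d\Gamma_b(u,z)\Big|^2\le C\,\Gamma_b(u)(3B)\Big((r/s)^{2\theta}\,\Gamma(z)(3B)+\int z^2\,d\Gamma(\chi)\Big).
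\]
\end{lem}

\begin{proof}
Only the cells $V_x$, $x\in X_r$, with $V_x^r\subset3B$ contribute. On $V_x^r$ we have $|\chi-\chi(x)|\le C(r/s)^\theta$, and so
\[
\Gamma_b(\chi z-\chi(x)z)(V_x)\le C(r/s)^{2\theta}\,\Gamma(z)(V_x^r)+C\int_{V_x^r}z^2\,d\Gamma(\chi).
\]
The integral of $|\chi-\chi(x)|^2$ over $V_x$ against $\Gamma_b(z)$ has the same bound. Sum over $x$ and use the Cauchy--Schwarz inequality.
\end{proof}

Part~(a) of the next lemma is Widman's hole filling~\cite{Wi}. Parts~(b) and~(c) follow the dimension counts of~\cite{CM,BL}.

\begin{lem}\label{lem:harm}
\begin{enumerate}
\item[{\bf (a)}] There is $\gamma>0$ such that $\Gamma_b(u)(B(y,t))\le C(t/s)^\gamma\,\Gamma_b(u)(B)$ whenever $u$ is $b$-harmonic in $B$ and $r\le t\le s$.
\item[{\bf (b)}] If $\tau>0$ and $r\le c_\tau s$, then there is a closed subspace of $\F$ of codimension at most $C_\tau$ in which every function that is $b$-harmonic in $4B$ satisfies $\Gamma_b(u)(B)\le\tau\,\Gamma_b(u)(4B)$.
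\item[{\bf (c)}] If $0<\delta<1/2$ and $r\le cs/\log(1/\delta)$, then there is a closed subspace of codimension at most $(C\log(1/\delta))^C$ in which every such function satisfies $\Gamma_b(u)(3B)\le\delta\,\Gamma_b(u)(4B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be $b$-harmonic in $4B$, and put $I=\Gamma_b(u)(\frac12B)$ and $J=\Gamma_b(u)(4B)$. From $b(u,u^B)=0$ and~\eqref{eq:loc},
\[
I=-\Gamma_b(u,u^B)(4B\setminus\tfrac12B)\le C(J-I)^{1/2}J^{1/2}.
\]
Thus $I\le(1-c)J$, and iteration gives~(a).

For~(b), cover $3B$ with bounded overlap by balls of radius $\kappa s$ centered in $3B$. Require that $u$ have mean $u_{3B}$ on each of them. Then $z=u-u_{3B}$ satisfies $\int_{3B}z^2d\mu\le C(\kappa s)^\beta J$. Let $\chi$ be a cutoff for $B$. Since $b(u,\chi z)=0$, Lemma~\ref{lem:Leib} and~\eqref{eq:CS2} give
\[
\Gamma_b(u)(B)\le CJ\big((r/s)^{2\theta}+\tau'+C_{\tau'}\kappa^\beta\big)^{1/2}.
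\]
Choose first $\tau'$ and then $\kappa$ small.

For~(c), let $n=\lceil\log_2(1/\delta)\rceil$ and $s'=s/(5n)$. Impose the conditions of~(b) for all the balls $B(x,s')$, $x\in X_{s'}\cap4B$, with $1/\tau$ equal to twice the overlap bound of the balls $B(x,4s')$. Then $\Gamma_b(u)(B(y,t))\le\frac12\Gamma_b(u)(B(y,t+5s'))$ whenever $t+5s'\le4s$. Use this $n$ times.
\end{proof}

\subsection{Laminates}

\begin{lem}\label{lem:lam}
There is $c_0>0$, depending only on the data and $L$, such that for each $m\ge1$ and $\tau>0$ there is $\lambda>0$, depending also on $m$ and $\tau$, with the following property. Let $r\le\lambda s$. Let $\pip,u_1,\dots,u_m$ be $b$-harmonic in $20B$, each with $\Gamma_b(\cdot)(20B)\le1$. Suppose that
\[
\Big|\int f\,d\Gamma_b(u_i,\pip)\Big|\le\lambda
\]
for each $i$ and each $f$ supported in $5B$ with $|f|\le1$ and $\Lip f\le1/s$. Then there is $\psi$ supported in $3B$, with $|\psi|\le1$ and $\Lip\psi\le1/(\lambda s)$, such that
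\begin{enumerate}
\item[{\bf (a)}] $|(\psi b)(u_i,v)|\le\tau\,b(v)^{1/2}$ for all $i$ and all $v\in\F$;
\item[{\bf (b)}] $(\psi b)(\pip,v)\ge c_0\,\Gamma_b(\pip)(B)-\tau$ for some $v\in\F_0(20B)$ with $b(v)\le1$.
\end{enumerate}
\end{lem}

The proof passes to a limit space. For Markovian forms a related limit is constructed in~\cite{Chen}.

\begin{proof}
By scaling we may take $s=\mu(B)=1$. Suppose that the claim fails with $\lambda=1/n$, for spaces $X_n$ with the same data, centers $y_n$, and forms $b_n$. Replace each of the given functions $u$ by $u^{6B}$. They are then bounded in $\F$ and harmonic in $5B$, and their energy measures on $5B$ are unchanged.

After passing to a subsequence, $(X_n,y_n,\mu_n)$ converges, inside a common proper space $Z$, to a pointed space $Y$ with a doubling measure of full support. We also write $kB$ for balls about the base point of $Y$. All limits in $n$ are taken along a fixed free ultrafilter.

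\smallskip
\noindent{\bf Step 1:} \emph{The limit form.} Consider the ultraproduct of the Hilbert spaces $(\F_n,b_n+\|\cdot\|_2^2)$. Let $\mathbf F$ be the closure in it of the sequences with uniformly bounded supports. For $\bu,\bv\in\mathbf F$, let $\Gamma_\omega(\bu,\bv)$ be the vague limit of $\Gamma_{b_n}(u_n,v_n)$. Its total mass is $\lim b_n(u_n,v_n)$. Since $r\to0$, the measure $\Gamma_\omega(\bu)$ lies between $L^{-1}$ and $L$ times the vague limit of $\Gamma(u_n)$.

Let $\mathbf C\subset\mathbf F$ be the algebra of uniformly bounded, equicontinuous sequences with uniformly bounded supports. Each $\bu\in\mathbf C$ has a limit $J\bu\in C_c(Y)$. Call $\bu$ a \emph{multiplier} if $u_n$ is a combination, with bounded coefficients, of boundedly many bumps for balls of a fixed radius at bounded distance from $y_n$. Multipliers belong to $\mathbf C$, and by~\eqref{eq:CS2} they act boundedly on $\mathbf F$. Using the functions $p_x$, every $f\in C_c(Y)$ is uniformly approximated by limits of multipliers supported near the support of $f$.

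If $\bu$ has uniformly bounded supports, then $\bu^\kappa=(P_\kappa(u_n)_\kappa)_n$ is a multiplier, and by~\eqref{eq:P},
\begin{equation}\label{eq:approx}
\|\bu^\kappa\|\le C\|\bu\|,\qquad\lim\|u_n-u_n^\kappa\|_2\le C\kappa^{\beta/2}\|\bu\|\qquad(0<\kappa\le1).
\end{equation}
Hence $J$ extends to a map $\mathbf F\to L^2(Y)$ with $\|J\bu\|_2=\lim\|u_n\|_2$. Put $\mathbf N=\ker J$ and $\F_\infty=J\mathbf F$. For $u\in\F_\infty$ let $\hat u\in\mathbf N^\perp$ be its lift, and set
\[
\Gamma_\infty(u,v)=\Gamma_\omega(\hat u,\hat v),\qquad\E_\infty(u,v)=\Gamma_\infty(u,v)(Y).
\]
This is a closed form on $L^2(Y)$. By~\eqref{eq:approx}, $J\bu^\kappa\to J\bu$ weakly in $\F_\infty$, so $J\mathbf C$ is a core.

Let $\bz\in\mathbf N$ and let $\chi$ be a multiplier. By~\eqref{eq:CS2} we have $\int z_n^2\,d\Gamma(\chi_n)\to0$. So Lemma~\ref{lem:Leib} gives
\[
\lim b_n(u_n,\chi_nz_n)=\int J\chi\,d\Gamma_\omega(\bu,\bz),\qquad\bu\in\mathbf F .
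\]
Since $\chi\bz\in\mathbf N$, the measure $\Gamma_\omega(\bu,\bz)$ vanishes if $\bu\perp\mathbf N$. Consequently
\begin{equation}\label{eq:orth}
\Gamma_\omega(\hat u,\bv)=\Gamma_\infty(u,J\bv),\qquad\Gamma_\infty(J\bv)\le\Gamma_\omega(\bv).
\end{equation}
In the same way, $\Gamma_\omega(\bu,\bz)$ vanishes on $5B$ if the $u_n$ are harmonic in $5B$. For $\bz=\bu-\widehat{J\bu}$ this gives $\Gamma_\omega(\bz)(5B)=0$. So for such $\bu$,
\begin{equation}\label{eq:same}
\Gamma_\omega(\bu,\bv)=\Gamma_\infty(J\bu,J\bv)\quad\text{on }5B,\qquad\bv\in\mathbf F .
\end{equation}

Next let $\bv\in\mathbf C^k$, $v=J\bv$, and $H\in C^1(\R^k)$ with $H(0)=0$. For each $\xi\in\R^k$, the chain rule in $X_n$ yields
\[
\Gamma_\omega(H(\bv)-\xi\cdot\bv)\le L^2\,|\nabla H(v)-\xi|^2\sum_i\Gamma_\omega(\bv_i).
\]
Apply this on the pieces of finer and finer partitions of $Y$, and use~\eqref{eq:orth}. We obtain the chain rule $\Gamma_\infty(u,H(v))=\sum_i\partial_iH(v)\,\Gamma_\infty(u,v_i)$ on the core. It shows that $\E_\infty$ is Markovian, has no jump or killing part, and has energy measure $\Gamma_\infty$; see~\cite[Sections~3.1 and~3.2]{FOT}. Thus $\E_\infty$ is a strongly local regular Dirichlet form.

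\smallskip
\noindent{\bf Step 2:} \emph{Properties of the limit.} Write $\pip,u_i$ also for the limits of the given functions, and $\chi,\chi'$ for cutoffs for $B,2B$ and their limits. By the hypothesis and~\eqref{eq:same}, we have $\Gamma_\infty(u_i,\pip)=0$ on $5B$. If $v\in\F_\infty$ vanishes outside $\overline{2B}$, then $\chi'\hat v$ is a lift of $v$ supported in $\overline{4B}$, of norm at most $C\|v\|_{\F_\infty}$. Hence $\E_\infty(u_i,v)=0$ for such $v$, by~\eqref{eq:orth} and~\eqref{eq:same}.

For $v=J\bv$ in the core, $\int v^2d\Gamma_\infty(\chi)\le L\lim\int v_n^2\,d\Gamma(\chi_n)$. The right side does not change if $\bv$ is replaced by $\hat v$. So~\eqref{eq:CS2} gives, for each $\tau'>0$,
\begin{equation}\label{eq:CSlim}
\int v^2\,d\Gamma_\infty(\chi)\le\tau'\E_\infty(v)+C_{\tau'}\|v\|_2^2 ,
\end{equation}
and by density this holds on $\F_\infty$. By~\eqref{eq:approx} and the Arzel\`a--Ascoli theorem, $v\mapsto\chi'v$ is compact from $\F_\infty$ to $L^2(Y)$. Applying~\eqref{eq:CSlim} to $\chi'v$, we see that $\F_\infty$ maps compactly into $L^2(\Gamma_\infty(\chi))$.

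\smallskip
\noindent{\bf Step 3:} \emph{The laminate.} Let $\sigma=\Gamma_\infty(\pip)+\sum_i\Gamma_\infty(u_i)$. Add a Gaussian measure to the nonatomic part of $\pip_*\sigma$, and take an orthogonal sequence of $\pm1$-valued functions for the resulting nonatomic measure on $\R$. Set these functions equal to zero at the atoms of $\pip_*\sigma$, and approximate them in measure. Since $\pip_*\Gamma_\infty(\pip)$ has no atoms, we obtain $F_k\in C_c^\infty(\R)$ with $|F_k|\le1$ such that
\[
F_k(\pip)\to0\ \text{ weak-* in }L^\infty(\sigma),\qquad F_k(\pip)^2\to1\ \text{ in }L^1(\Gamma_\infty(\pip)),
\]
and $G_k(t):=\int_0^tF_k\to0$ for each $t$. Put $\psi_k=\chi F_k(\pip)$.

For bounded $v\in\F_\infty$, expand the identity $\E_\infty(u_i,\psi_kv)=0$. The term containing $F_k'$ vanishes because $\Gamma_\infty(u_i,\pip)=0$ on $5B$. Therefore
\[
\int\psi_k\,d\Gamma_\infty(u_i,v)=-\int F_k(\pip)\,v\,d\Gamma_\infty(u_i,\chi),
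\]
and by continuity this holds for all $v\in\F_\infty$. By Step~2, the map $v\mapsto v\,d\Gamma_\infty(u_i,\chi)/d\sigma$ is compact into $L^1(\sigma)$. So the right side tends to zero uniformly on bounded subsets of $\F_\infty$.

The functions $v_k=\chi G_k(\pip)$ satisfy $\|v_k\|_{\F_\infty}\le C$ by~\eqref{eq:CSlim}, with $C$ independent of $m$ and $\tau$. Since $|G_k(\pip)|\le|\pip|$, dominated convergence gives $\int G_k(\pip)^2d\Gamma_\infty(\chi)\to0$. Hence
\[
\int\psi_k\,d\Gamma_\infty(\pip,v_k)\longrightarrow\int\chi^2\,d\Gamma_\infty(\pip)\ge\lim\Gamma_{b_n}(\pip_n)(B).
\]

Fix a large $k$. Approximate $\psi_k$ in $L^2(\sigma)$ by a Lipschitz function $\psi:Z\to[-1,1]$ supported within distance $5/2$ of the base point. By~\eqref{eq:same}, its restriction to $X_n$ satisfies~(b) for a set of $n$ in the ultrafilter, with $v$ a fixed multiple of $\chi'\hat v_k$. This multiple determines $c_0$. The same holds for~(a). Otherwise there would be functions $z_n$ with $b_n(z_n)\le1$ that violate~(a), and the sequence $(z_n^{6B})$, of norm at most $C$, would contradict the uniform convergence above. Finally, $\Lip\psi\le n$ for large $n$. This contradicts the choice of the sequence.
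\end{proof}

\section{Imitating a perturbation by a weight in one ball}\label{Sec:4}

Let $b\in\A(L,r)$, and let $B_0=B(z,\rho)$ with $100\rho\le\diam X$. For a form $a$ comparable to $b$, set
\[
m_a(u)=\min\{a(u+v):v\in\F_0(4B_0)\}.
\]
This section proves the following result.

\begin{prop}\label{prop:ball}
There are $\eps_1>0$ and $A_1\ge1$, depending only on the data and $L$, such that the following holds. Let $\ell\ge r$, $0<\eps\le\eps_1$ and $\rho=\eps^{-A_1}\ell$. Let $e=\sum_xe_x$, where $x$ runs through an $\ell$-separated subset of $B_0$ and the forms $e_x$ satisfy $|e_x(u)|\le\eps\,\Gamma_b(u)(B(x,9\ell))$. Then there is a function $\psi$, vanishing outside $3B_0$, with $\|\psi\|_\infty+\ell\Lip\psi\le\eps^{4/9}$, such that $\Delta=m_{b+e}-m_{(1+\psi)b}$ satisfies
\[
|\Delta(u)|\le C\eps^{4/3}\,\Gamma_b(u)(16B_0),\qquad u\in\F .
\]
\end{prop}

We begin with a second order expansion. Let $f$ be a form with $|f(v)|\le\kappa\,\Gamma_b(v)(3B_0)$, where $\kappa\le1/2$. Define $K_fu\in\F_0(4B_0)$ by requiring $b(K_fu,v)=f(u,v)$ for all $v\in\F_0(4B_0)$. If $u$ is $b$-harmonic in $4B_0$, then $m_{b+f}(u)-b(u)-f(u)$ is the minimum of $2f(u,v)+(b+f)(v)$. Hence
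\begin{equation}\label{eq:expand}
m_{b+f}(u)=b(u)+f(u)-(1+O(\kappa))\,b(K_fu),\qquad b(K_fu)\le\kappa^2\,\Gamma_b(u)(3B_0).
\end{equation}
We write $K_\psi$ for $K_{\psi b}$, and note that $b(K_\psi u)\le\int\psi^2d\Gamma_b(u)$.

\subsection{Trace norms of harmonic tensors}

Let $H$ be a finite-dimensional space of functions that are $b$-harmonic in $4B_0$, and suppose that $b$ is an inner product on $H$. Each symmetric tensor $T\in H\otimes H$ has finite representations
\[
T=\sum_iu_i\otimes u_i-\sum_j\pip_j\otimes\pip_j .
\]
It acts on forms by $\langle T,q\rangle=\sum_iq(u_i)-\sum_jq(\pip_j)$. To a representation we associate the measures $\nu_+=\sum_i\Gamma_b(u_i)$, $\nu_-=\sum_j\Gamma_b(\pip_j)$ and $\nu=\nu_++\nu_-$. An orthogonal transformation within either family changes neither $T$ nor $\nu_\pm$.

For a Borel set $A$, let $N(A)$ be the infimum of $\nu(A)$ over all representations of $T$. Then $\sum_kN(A_k)\le N(A)$ for disjoint sets $A_k\subset A$, and $N(X)$ is at most the trace norm $\|T\|_1$. If $|q(u)|\le\Gamma_b(u)(A)$ on $H$, then $|\langle T,q\rangle|\le N(A)$.

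\begin{lem}\label{lem:gain}
For each $c_1>0$ there are $c_2,\eta\in(0,1/4)$, depending only on $c_1$, $L$ and the data, with the following property. Let $B$ be a ball of radius $s\ge r/\eta$, and let $20B\subset Q\subset4B_0$. Suppose that $Q$ has a finite partition into Borel sets $A$ of diameter at most $\eta s$, and that
\[
\sum_AN(A)\ge(1-\eta)N(Q),\qquad N(\tfrac12B)\ge c_1N(Q).
\]
Then there are $1/(\eta s)$-Lipschitz functions $\xi,\psi:X\to[-1,1]$, supported in $3B$, such that
\[
\langle T,\ \xi b-b\circ K_\psi\rangle\ge c_2N(Q).
\]
\end{lem}

\begin{proof}
We may assume that $N(Q)>0$. After scaling $T$, choose a representation with $\nu(Q)=1\le(1+\eta)N(Q)$. Then $\nu(\frac12B)\ge c_1/2$ and $\sum_A(\nu(A)-N(A))\le2\eta$.

\smallskip
\noindent{\bf Case 1:} $\nu_-(B)\le c_1/8$. Take $\psi=0$, and let $\xi:X\to[0,1]$ be $2/s$-Lipschitz, equal to $1$ on $\frac12B$ and to $0$ outside $B$. Then $\langle T,\xi b\rangle\ge\nu(\frac12B)-2\nu_-(B)\ge c_1/4$.

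\smallskip
\noindent{\bf Case 2:} $\nu_-(B)>c_1/8$. Use Lemma~\ref{lem:harm}(b) with $\tau=c_1/16$. After an orthogonal transformation, all but a bounded number of the $\pip_j$ lie in the subspace given there. These contribute at most $c_1/16$ to $\nu_-(B)$. So one of the others, say $\pip$, has $\Gamma_b(\pip)(B)\ge c_3$, where $c_3>0$ depends only on $c_1$, $L$ and the data. Put $c_4=c_0c_3/2$. The same argument on the ball $3B$ lets us arrange that
\[
\sum_{i>m}\Gamma_b(u_i)(3B)\le c_4^2/4,
\]
where $m$ has the same dependence as $c_3$.

We now show that each $u=u_i$ is almost orthogonal to $\pip$. The computation is a form of the Fuchs--van de Graaf inequality~\cite{FG}. The tensor $u\otimes u-\pip\otimes\pip$ is unchanged if $(u,\pip)$ is replaced by $(u\cosh t-\pip\sinh t,\ \pip\cosh t-u\sinh t)$. Put $S=\Gamma_b(u)(A)+\Gamma_b(\pip)(A)$ and $g_A=\Gamma_b(u,\pip)(A)$. The replacement changes $S$ into $S\cosh2t-2g_A\sinh2t$, whose infimum over $t$ is $(S^2-4g_A^2)^{1/2}$. Therefore
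\[
2g_A^2\le\nu(A)\,(\nu(A)-N(A)),
\]
and so $\sum_A|g_A|\le\sqrt\eta$. It follows that $|\int f\,d\Gamma_b(u_i,\pip)|\le\sqrt\eta+\eta$ for every $f$ as in Lemma~\ref{lem:lam}.

Apply that lemma with $m\tau^2=c_4^2/4$, taking $\eta$ so small that $\sqrt\eta+\eta\le\lambda$. The resulting $\psi$ satisfies $b(K_\psi\pip)\ge c_4^2$ and $\sum_ib(K_\psi u_i)\le m\tau^2+c_4^2/4=c_4^2/2$. The claim follows with $\xi=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ball}}

Throughout, $\eps$ is small in terms of the data and $L$.

\smallskip
\noindent{\bf Step 1:} \emph{Reduction to finitely many functions.} For any $\psi$ as in the statement, $\Delta(u)$ is unchanged if we add to $u$ an element of $\F_0(4B_0)$, or a function constant on $5B_0$. Let $\mathcal H$ be the space of functions in $\F_0(11B_0)$ that are $b$-harmonic in $4B_0$. By~\eqref{eq:Fr} it is a Hilbert space under $b$. By~\eqref{eq:loc} for the ball $5B_0$, it suffices to prove $|\Delta|\le C\eps^{4/3}b$ on $\mathcal H$.

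By Lemma~\ref{lem:harm}(c), there is a subspace $H\subset\mathcal H$ of dimension $M\le(C\log(1/\eps))^C$ such that $\Gamma_b(u)(3B_0)\le\eps^3b(u)$ on its orthogonal complement. By~\eqref{eq:expand}, $|\Delta(u)|\le\Gamma_b(u)(3B_0)$ on $\mathcal H$. So the terms involving the complement are $O(\eps^{3/2})$, and it suffices to estimate $\Delta$ on $H$. We may assume $M\ge1$.

\smallskip
\noindent{\bf Step 2:} \emph{Choice of a scale.} Let $A_0$ be a constant to be fixed below, and let $A_1>A_0$. A \emph{pattern} is a finite, possibly empty, family of pairs $(\xi_y,\psi_y)$ of $1/\ell$-Lipschitz functions with values in $[-1,1]$. We require the pairs to be supported in pairwise disjoint balls, with centers $y\in\frac52B_0$ and radii at most $\eps^{-A_0}\ell$. The \emph{response} of the pattern is the form
\[
q=\sum_y\big(\xi_yb-b\circ K_{\psi_y}\big)\quad\text{on }H .
\]
We claim that there is a constant $\Lambda$ such that, whenever $\|T\|_1\le1$, some response $q$ satisfies
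\begin{equation}\label{eq:dual}
\langle T,e\rangle\le\Lambda\eps\,\langle T,q\rangle+C\eps^2 .
\end{equation}

Put $W_t=B(z,2\rho+2t)$. Let $n(t)$ be the supremum of $\sum N(A)$ over finite disjoint families of Borel subsets of $W_t$ of diameter at most $t$. Then $n$ is nondecreasing and $n\le1$. The balls $B(x,9\ell)$ split into boundedly many disjoint families, so
\[
|\langle T,e\rangle|\le C\eps\,n(18\ell).
\]
Let $c_1$ be the constant, depending only on the doubling constant, that appears in~\eqref{eq:class} below. Take $c_2,\eta$ from Lemma~\ref{lem:gain}, and set
\[
\eta'=c_1\eta/2,\qquad\kappa=\eta/50,\qquad t_k=18\ell\kappa^{-k},\qquad k_0=\lceil\log(1/\eps)/\eta'\rceil .
\]
Fix $A_0$ so that $t_{k_0}\le\eps^{-A_0}\ell$. If $n(t_0)\le\eps$, then~\eqref{eq:dual} holds with $q=0$. Otherwise, since $(1-\eta')^{k_0}\le\eps$, there is $t\in\{t_1,\dots,t_{k_0}\}$ with $n(\kappa t)\ge(1-\eta')n(t)$. Choose a finite Borel partition of $W_t$ into sets $A$ of diameter at most $\kappa t$ such that
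\[
\sum_{A\subset W_{\kappa t}}N(A)\ge(1-2\eta')\,n(t).
\]

Let $s=t/50$, so that $\kappa t=\eta s\ge\ell$. Take a maximal $s/4$-separated subset of $W_{\kappa t}$. Each $A\subset W_{\kappa t}$ lies in $B(y,s/2)$ for one of its points $y$. Split these points into boundedly many $t$-separated classes. For one class,
\begin{equation}\label{eq:class}
\sum_yN(B(y,s/2))\ge4c_1n(t).
\end{equation}
For $y$ in this class, let $Q_y$ be the union of the sets $A$ that meet $B(y,20s)$. The sets $Q_y$ are disjoint, contain $B(y,20s)$, and have diameter at most $t$. Together with the unused sets $A$ they are admissible for $n(t)$. Hence
\[
\sum_yN(Q_y)\le n(t),\qquad\sum_y\Big(N(Q_y)-\sum_{A\subset Q_y}N(A)\Big)\le2\eta'n(t).
\]
The points $y$ with $N(B(y,s/2))<c_1N(Q_y)$ thus contribute at most $c_1n(t)$ to~\eqref{eq:class}. So do the points with $\sum_{A\subset Q_y}N(A)<(1-\eta)N(Q_y)$. The remaining points have $\sum_yN(Q_y)\ge2c_1n(t)$, and Lemma~\ref{lem:gain} applies at each of them. We obtain a pattern with $\langle T,q\rangle\ge2c_1c_2\,n(18\ell)$. This proves~\eqref{eq:dual}.

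\smallskip
\noindent{\bf Step 3:} \emph{Superposition.} The trace norm is dual to the operator norm. By~\eqref{eq:dual} and the theorems of Hahn--Banach and Carath\'eodory, there are at most $M^2+1$ patterns, with responses $q_k$, and convex coefficients $\lambda_k$, such that
\begin{equation}\label{eq:convex}
\Big|e-\Lambda\eps\sum_k\lambda_kq_k\Big|\le C\eps^2b\quad\text{on }H .
\end{equation}
For $i=(k,y)$ put $\zeta_i=(\Lambda\eps\lambda_k)^{1/2}\psi_{k,y}$ and $K_i=K_{\zeta_i}$. With independent uniformly random signs $\sigma_i$, set
\[
\xi=\Lambda\eps\sum_{k,y}\lambda_k\xi_{k,y},\qquad\psi=\xi+\sum_i\sigma_i\zeta_i .
\]
The supports within each pattern are disjoint. So $|\xi|\le\Lambda\eps$ and $\|\psi\|_\infty+\ell\Lip\psi\le CM\eps^{1/2}\le\eps^{4/9}$. By~\eqref{eq:expand} and~\eqref{eq:convex}, for $u\in H$,
\begin{equation}\label{eq:random}
\Delta(u)=-\sum_i\sigma_i(\zeta_ib)(u)+\sum_{i\ne j}\sigma_i\sigma_j\,b(K_iu,K_ju)+O(\eps^{4/3})\,b(u).
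\end{equation}

By Lemma~\ref{lem:harm}(a), we can fix $A_1$ so large that every ball $B'$ of a pattern satisfies $\Gamma_b(u)(B')\le\eps^4b(u)$ on $H$. For unit vectors $u,u'\in H$ and any $v\in\F$, we then have
\[
\sum_i|(\zeta_ib)(u,v)|^2\le\Lambda\eps^5\,b(v),\qquad\sum_ib(K_iu)\le\Lambda\eps,
\]
and therefore $\sum_{i,j}b(K_iu,K_ju')^2\le\Lambda^2\eps^6$. So, in an orthonormal basis of $H$, each matrix entry of the two random forms in~\eqref{eq:random} has mean square at most $C\eps^5$. Since $2CM^2\eps^5\le\eps^4$, there is a choice of signs for which both forms have norm at most $\eps^2$. This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:weight}: iteration over scales}\label{Sec:5}

Call a Borel function $h$ \emph{$\ell$-slow} if it is bounded between positive constants and $h(x)\le2h(y)$ whenever $d(x,y)\le\ell$. It is essential below that the constants do not depend on the global bounds of $h$.

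\begin{prop}\label{prop:step}
There are $\eps_2>0$ and $A\ge1$, depending only on the data and $L$, such that the following holds. Let $b\in\A(L,r)$, $\ell\ge3r$, $0<\eps\le\eps_2$ and $\ell'=\eps^{-A}\ell\le\diam X$. Let $h$ be $\ell'$-slow, and let $a$ be a form of range $\ell$ with $|a-hb|\le\eps\,hb$. Then there are a function $w$ with $\|\log w\|_\infty+\ell\Lip(\log w)\le\eps^{1/3}$ and an $\ell'/3$-local map $R$ such that
\[
(hb)(Ru-u)\le\eps^{2/3}(hb)(u),\qquad|a\circ R-whb|\le\eps^{5/4}\,whb .
\]
\end{prop}

\begin{proof}
{\bf Step 1:} \emph{Decomposition of $e=a-hb$.} Let $p_x$, $x\in X_\ell$, be the partition of unity at scale $\ell$. For compactly supported $u$, put $c_x=u_\ell(x)$ and $v_x=p_x(u-c_x)$. Then $u=\sum_xv_x+\sum_xc_xp_x$. Since $e$ has range $\ell$, we have $\sum_ye(v,p_y)=0$ for each compactly supported $v$. It follows that $e=\sum_xe_x$, where
\[
e_x(u)=\sum_y\Big[e(v_x,v_y)+2(c_y-c_x)\,e(v_x,p_y)-\tfrac12(c_x-c_y)^2e(p_x,p_y)\Big].
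\]
Only the terms with $d(x,y)<5\ell$ can be nonzero. By~\eqref{eq:PI}, \eqref{eq:CS2} and the slowness of $h$,
\[
|e_x(u)|\le C_1\eps\,\Gamma_{hb}(u)(B(x,9\ell)).
\]
By density the decomposition holds on all of $\F$.

We will use Proposition~\ref{prop:ball} with $4L$ and $2C_1\eps$ in place of $L$ and $\eps$. Let $\rho$ be the corresponding radius, and put $A=A_1+1$. Assign each $x\in X_\ell$ to a point $z\in X_\rho$ with $d(x,z)<\rho$. Let $e^z$ be the sum of the forms $e_x$ assigned to $z$.

\smallskip
\noindent{\bf Step 2:} \emph{A change of variables in one ball.} Let $B_0=B(z,\rho)$. On $20B_0$, the measures $h\Gamma_b/h(z)$ agree with those of a member of $\A(2L,r)$, obtained by truncating $h/h(z)$. So Proposition~\ref{prop:ball} gives a function $\psi_z$ such that, with $a_1=hb+e^z$ and $a_2=(1+\psi_z)hb$, the form $\Delta_z=m_{a_1}-m_{a_2}$ satisfies
\[
|\Delta_z(u)|\le C\eps^{4/3}\,\Gamma_{hb}(u)(16B_0).
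\]
Let $\pi_i$ be the $a_i$-orthogonal projection onto $\F_0(4B_0)$. Define the positive operator $G$ on that space by $a_1(Gv,v')=a_2(v,v')$, and set $S_z=G^{1/2}\pi_2-\pi_1$. Then
\begin{equation}\label{eq:conj}
a_1(u+S_zu)=m_{a_1}(u)+a_2(\pi_2u)=a_2(u)+\Delta_z(u).
\end{equation}
The map $I+S_z$ has inverse $I+G^{-1/2}\pi_1-\pi_2$. Both projections vanish on functions that are constant on $5B_0$, so $I+S_z$ is $10\rho$-local. The operators $\pi_1-\pi_2$ and $G^{1/2}-I$ have energy norm at most $C\eps^{4/9}$. By~\eqref{eq:loc},
\[
(hb)(S_zu)\le C\eps^{8/9}\,\Gamma_{hb}(u)(16B_0).
\]

\smallskip
\noindent{\bf Step 3:} \emph{Gluing.} Split $X_\rho$ into boundedly many $50\rho$-separated classes. Summing over the first class, put $R_1=I+\sum_zS_z$ and $w_1=1+\sum_z\psi_z$. The different balls do not interact. So $R_1$ is $10\rho$-local, $R_1-I$ has energy norm at most $C\eps^{4/9}$, and by~\eqref{eq:conj},
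\[
\Big(hb+\sum_ze^z\Big)\circ R_1=w_1hb+\sum_z\Delta_z .
\]
The sum $e'$ of the forms $e^z$ in the other classes satisfies $|e'|\le C\eps\,hb$. Hence $|e'\circ R_1-e'|\le C\eps^{13/9}hb$, and so
\[
|a\circ R_1-w_1hb-e'|\le C\eps^{4/3}hb .
\]
Now treat the second class in the same way, with $w_1b$ in place of $b$, and continue. The accumulated weight stays in $[1/2,2]$, so the parameters $4L$ and $2C_1\eps$ remain valid. Let $R=R_1R_2\cdots$ and $w=w_1w_2\cdots$. The number of factors is bounded, so all the assertions hold for small $\eps$.
\end{proof}

\begin{lem}\label{lem:iter}
There are $\eps_0=\eps_0(L)\in(0,1/2)$ and $A\ge1$ such that the following holds. Let $b\in\A(L,r)$, and let $a$ have range $\ell_0\ge3r$, with $|a-hb|\le\eps_0\,hb$. Set $\eps_{n+1}=\eps_n^{5/4}$ and $\ell_{n+1}=\eps_n^{-A}\ell_n$. For as long as $\ell_n\le\diam X$ and $h$ is $\ell_n$-slow, there are functions $w_n$ and $\ell_n$-local maps $R_n$ with
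\[
|a\circ R_n-w_nhb|\le\eps_n\,w_nhb,\qquad(hb)\circ R_n^{\pm1}\le4\,hb,\qquad\|\log w_n\|_\infty+\ell_0\Lip(\log w_n)\le\tfrac1{10}.
\]
Moreover, $\|\log(w_{n+1}/w_n)\|_\infty\le\eps_n^{1/3}$.
\end{lem}

\begin{proof}
Take the constants of Proposition~\ref{prop:step} for $2L$, and choose $\eps_0$ below the threshold there and so small that $\sum_n\eps_n^{1/3}\le1/10$. Start with $w_0=1$ and $R_0=I$. Apply the proposition to $a\circ R_n$ and $w_nb\in\A(2L,r)$, and put $w_{n+1}=ww_n$ and $R_{n+1}=R_nR$. The form $a\circ R_{n+1}$ has range $\ell_n+2\ell_{n+1}/3\le\ell_{n+1}$, so the induction continues. The remaining bounds follow by summing those of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
We first join $a$ to $b$ in boundedly many small steps, each performed at scales below those of the preceding steps. Let $J=\lceil4L^2/\eps_0(L)\rceil$ and
\[
b_j=(1-j/J)\,a+(j/J)\,b\in\A(L,r),\qquad0\le j\le J .
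\]
Suppose that $h$ is $r$-slow. Integrating Definition~\ref{def:A} over the superlevel sets of $h$ shows that each $hb_j$ lies between $h\E/(2L)$ and $2L\,h\E$. Hence $|hb_j-hb_{j+1}|\le\eps_0(L)\,hb_{j+1}$.

With $\eps_n$ as in Lemma~\ref{lem:iter}, fix $n\ge1$ such that $(1+\eps_n)^J-1\le\eps_0(2^JL)$. The ratio $D=\ell_n/\ell_0\ge2$ depends only on the data and $L$. Put $s_j=3rD^{J-j}$. If $s_0>\diam X$, then the theorem holds with $w=1$ and $R=I$. So assume $s_0\le\diam X$.

Set $h_0=1$. Suppose that $h_j$ has been chosen with $\Lip(\log h_j)\le1/(5s_j)$, so that $h_j$ is $s_j$-slow. Apply $n$ steps of Lemma~\ref{lem:iter} to $h_jb_j$ and $h_jb_{j+1}$, starting at the scale $s_{j+1}$. We obtain an $s_j$-local map $R^{(j)}$ and a weight $h_{j+1}=h_jw_n$ with
\[
|(h_jb_j)\circ R^{(j)}-h_{j+1}b_{j+1}|\le\eps_n\,h_{j+1}b_{j+1},\qquad\Lip(\log h_{j+1})\le1/(5s_{j+1}).
\]
After $J$ steps, $R'=R^{(0)}\cdots R^{(J-1)}$ is $Cr$-local, $\E\circ(R')^{\pm1}\le C\E$, and $h_Jb\in\A(2^JL,r)$. By the choice of $n$,
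\[
|a\circ R'-h_Jb|\le\eps_0(2^JL)\,h_Jb .
\]

Now apply Lemma~\ref{lem:iter} once more, to $a\circ R'$ and $h_Jb$, with constant $2^JL$, with $h=1$, and with $\ell_0=Cr$. Let $\eps_k,\ell_k,w_k,R_k$ refer to this last iteration. Let $w_\infty$ be the limit of the $w_k$, or the last of them if $X$ is bounded, and put $w=h_Jw_\infty$. If $\ell_0>\diam X$ we take $w_\infty=1$.

For $\ell<2\ell_0$ the theorem holds with $R=I$. Otherwise choose $k$ with $2\ell_k\le\ell<2\ell_{k+1}$. Then $R=R'R_k$ is $\ell$-local, $\E\circ R^{\pm1}\le C\E$, and
\[
|a\circ R-wb|\le C\big(\eps_k+\|\log(w_\infty/w_k)\|_\infty\big)\E\le C\eps_k^{1/3}\,\E .
\]
Finally, $\ell_{k+1}=\ell_0(\eps_0/\eps_{k+1})^{4A}\le Cr\eps_k^{-5A}$. The theorem follows with $\alpha=1/(15A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: convergence of graph energy minimizers}\label{Sec:6}

Apply Theorem~\ref{thm:weight} to $a=\E$ and $b=\mathfrak n$ in $\A(L,10r)$, and restrict $w$ to $X_r$. Let $10r\le\ell\le\diam X/30$, let $R$ be the corresponding map, and put $\delta=(r/\ell)^\alpha$. By polarization and~\eqref{eq:net},
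\begin{equation}\label{eq:key}
\big|\E(RP_rU,z)-E_r^w\big(U,(R^{-1}z)_r\big)\big|\le C\delta\,E_r^w(U)^{1/2}\,\E(z)^{1/2}.
\end{equation}
By~\eqref{eq:P} and~\eqref{eq:RL2},
\begin{equation}\label{eq:close}
\|RP_rU-U\|_2^2\le C\ell^\beta E_r^w(U),\qquad\|(R^{-1}z)_r-z\|_2^2\le C\ell^\beta\E(z).
\end{equation}
In each part below we take $\ell=\sqrt r$, after rescaling where indicated.

\begin{proof}[Proof of (a)]
Rescale so that $t=1$. All the operators are contractions, so we may assume that $r$ is small. Let $f,g$ be unit vectors in $L^2(X)$, and put $z=(1+\LL)^{-1}f$ and $U=(1+\LL_r)^{-1}\Pi_rg$. Their norms and energies are at most $1$. The two resolvent equations give
\[
\E(z,RP_rU)=\langle f-z,RP_rU\rangle,\qquad E_r^w\big(U,(R^{-1}z)_r\big)=\langle g-U,(R^{-1}z)_r\rangle .
\]
Subtracting, and using~\eqref{eq:key} and~\eqref{eq:close}, we get $|\langle f,U\rangle-\langle g,z\rangle|\le C(\delta+\ell^{\beta/2})$. Both resolvents are self-adjoint, so this is the resolvent estimate, with a smaller exponent.

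The semigroups are obtained from the two resolvents by applying $\Phi(x)=e^{1-1/x}$, with $\Phi(0)=0$. This function extends from $[0,1]$ to an element of $C_c^\infty(\R)$. For bounded self-adjoint operators we have $\|e^{isG}-e^{isG'}\|\le|s|\,\|G-G'\|$, so Fourier inversion gives $\|\Phi(G)-\Phi(G')\|\le C\|G-G'\|$.
\end{proof}

For $s>0$, put $\Om[s]=\{x:\dist(x,X\setminus\Om)>s\}$ and $S_s=\Om\setminus\Om[s]$.

\begin{proof}[Proof of (b)]
Let $v=P_rU_r$. By minimality and~\eqref{eq:P},
\[
\E(v)\le CE_r^w(U_r)\le CE_r^w(f_r)\le C\E(f).
\]
Also $v-P_rf_r\in\F_0(\Om)$ and $\|P_rf_r-f\|_2^2\le Cr^\beta\E(f)$. If $z\in\F$ vanishes outside $\Om[4\ell]$, then $(R^{-1}z)_r$ vanishes outside $\Om_r$. The Euler--Lagrange equation of $U_r$ and~\eqref{eq:key} then give
\begin{equation}\label{eq:almost}
|\E(Rv,z)|\le C\delta\,\E(f)^{1/2}\E(z)^{1/2}.
\end{equation}

By~\eqref{eq:PI} on a large ball, the functions $v-P_rf_r$ are bounded in $\F_0(\Om)$. By~\eqref{eq:P} they are precompact in $L^2(X)$. Let $y\in\F_0(\Om)$ be a limit along a sequence $r\to0$. By~\eqref{eq:close}, both $U_r$ and $Rv$ tend to $f+y$ in $L^2(X)$, and $Rv$ does so weakly in $\F$. By~\eqref{eq:almost}, $\E(f+y,z)=0$ for each $z$ compactly supported in $\Om$. Hence $f+y=u$, and the whole family converges.
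\end{proof}

\begin{proof}[Proof of (c)]
Constants may now depend on $c_\Om$. Rescale so that $\rho=1$ and $\E(f)\le1$. For $s\le1$, cover $S_s$ with bounded overlap by balls of radius $2s$ centered on $\partial\Om$. The density condition and~\eqref{eq:PI} give
\begin{equation}\label{eq:layer}
\int_{S_s}z^2\,d\mu\le Cs^\beta\,\Gamma(z)(S_{2s}),\qquad z\in\F_0(\Om).
\end{equation}
Since $S_1=\Om$, this already gives $\|U_r-u\|_2\le C$. So we may assume that $r$ is small.

Let $\zeta_s$ be the sum of the functions $p_x$, at scale $s$, over $x\in X_s\cap\Om[3s]$. It vanishes outside $\Om[s]$ and equals $1$ on $\Om[5s]$. By~\eqref{eq:CS} on balls of radius $s/4$,
\begin{equation}\label{eq:zeta}
\int y^2\,d\Gamma(\zeta_s)\le C\,\Gamma(y)(S_{6s})+Cs^{-\beta}\int_{S_{6s}}y^2\,d\mu,\qquad y\in\F .
\end{equation}

Let $g$ be a unit vector in $L^2(\Om)$, and let $z\in\F_0(\Om)$ solve $\E(z,\cdot)=\langle g,\cdot\rangle$ on $\F_0(\Om)$. Then $\E(z)\le C$. Put $I(s)=\Gamma(z)(S_s)$ and $z_s=(1-\zeta_s)z$. For $s\le1/6$, \eqref{eq:layer} and~\eqref{eq:zeta} give $\E(z_s)+s^{-\beta}\|z_s\|_2^2\le CI(12s)$. Testing the equation with $z_s$, we find
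\[
I(s)\le C\big(I(12s)-I(s)\big)^{1/2}I(12s)^{1/2}+Cs^{\beta/2}I(12s)^{1/2}.
\]
By Young's inequality, $I(s)\le(1-c)I(12s)+Cs^\beta$. Iteration gives $\E(z_s)\le Cs^{2\gamma'}$ for some $\gamma'\in(0,1]$.

Now take $s=4\ell$ and $y=Rv-u$. Then $\E(y)\le C$. Moreover, $y$ is the sum of $(v-P_rf_r)-(u-f)$, which lies in $\F_0(\Om)$ and has bounded energy, and a function of $L^2$ norm at most $Cs^{\beta/2}$. By~\eqref{eq:layer}, the integral of $y^2$ over $X\setminus\Om[s]$ is at most $Cs^\beta$. So by~\eqref{eq:zeta}, the function $y'=\zeta_{s/6}\,y\in\F_0(\Om)$ satisfies $\E(y')\le C$ and $\|y-y'\|_2\le Cs^{\beta/2}$.

We have $y'=y$ near the support of $\zeta_sz$, and $\E(u,\zeta_sz)=0$. Therefore~\eqref{eq:almost} gives
\[
|\langle g,y'\rangle|=|\E(\zeta_sz,Rv)+\E(z_s,y')|\le C(\delta+s^{\gamma'}).
\]
Take the supremum over $g$ and use~\eqref{eq:close}. We obtain $\|U_r-u\|_2\le C(\delta+\ell^{\gamma'})\le Cr^{\alpha'}$, which completes the proof of Theorem~\ref{thm:main}.
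\end{proof}

\end{document}
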